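\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}{Observation}
\newcommand{\pw}{\mathsf{pw}}
\newcommand{\tw}{\mathsf{tw}}

\title{A Short Proof that Safe Set is W[2]-hard by Pathwidth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A non-empty vertex set $S$ of a graph $G$ is safe if each component of $G[S]$
is at least as large as every component of $G-S$ adjacent to it. Belmonte,
Hanaka, Katsikarelis, Lampis, Ono, and Otachi proved that finding a small safe
set, connected or not, (1) is W[2]-hard parameterized by the pathwidth $\pw$,
and (2) cannot be done in time $n^{o(\pw)}$ under the ETH. We give a shorter
proof of both statements. It is a direct reduction from \textsc{Dominating Set}
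that uses only $k$ cycles, $n$ stars, and one further vertex.
\end{abstract}

\section{Introduction}

Consider a graph $G=(V,E)$. We call a set $X\subseteq V$ \emph{connected} if it
induces a connected subgraph, and we identify components with their vertex
sets. Two disjoint sets are \emph{adjacent} if some edge has one end in each.
A non-empty set $S\subseteq V$ is a \emph{safe set} if $|C|\ge|D|$ whenever $C$
is a component of $G[S]$ and $D$ is a component of $G-S$ adjacent to $C$.
A \emph{connected safe set} is a safe set that is connected.

These notions come from a facility location problem studied by Fujita,
MacGillivray, and Sakuma~\cite{FMS}. The leading result of Belmonte et
al.~\cite{BHKLOO} is that the two associated minimization problems are hard
even when parameterized by pathwidth. This paper simplifies the proof of that
result.

\subsection*{Our results}

We reprove the following statements in full (Theorem~\ref{thm:main}).
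\begin{enumerate}
\item \textsc{Safe Set} and \textsc{Connected Safe Set} are W[2]-hard
parameterized by the pathwidth $\pw$.
\item Under the Exponential Time Hypothesis (ETH), neither problem has an
algorithm running in time $n^{o(\pw)}$ on $n$-vertex graphs.
\end{enumerate}
Our only external input is the standard hardness of \textsc{Dominating Set}.
Refutations of the ETH have recently been announced (see the account
in~\cite{LV}), so we record that the second statement also holds under
$\mathrm{FPT}\ne\mathrm{W[1]}$. This needs no extra argument, as it is inherited
from \textsc{Dominating Set}.

The reduction in~\cite[Section~3]{BHKLOO} selects vertices on $k$ cycles and
attaches sets of guard vertices to keep the selections evenly spaced. Each
vertex of the input graph is then checked by a domination gadget with five
kinds of vertices. The analysis needs an exchange argument for leaves and a
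budget count inside every gadget. Our reduction has no guards, and each
domination gadget is replaced by a star. The exchange argument and the counts
inside the gadgets disappear with them.

\subsection*{Previous work}

Both problems are NP-complete~\cite{FMS}. \'Agueda et al.~\cite{Agueda} solved
them in time $n^{O(\tw)}$, where $\tw\le\pw$ is the treewidth, so the lower
bound above is tight.

The closest work is~\cite{BHKLOO}, which contains the only earlier proof of the
theorem that we know of. We borrow two ideas from it. The first is to encode
$k$ choices by periodic selections on $k$ cycles, all joined to a common vertex
\cite[Section~3]{BHKLOO}. The second comes from its kernelization lower bound
\cite[Section~4]{BHKLOO}: a large component outside the solution forces the
solution to be connected, and connectivity expresses domination. Our
contribution is to combine these ideas and to make the period one more than the
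solution size. The bare cycles then enforce both periodicity and connectivity.

There are further hardness results for the related problem of vertex integrity.
Gima et al.~\cite{Gima} deduced W[2]-hardness by pathwidth from~\cite{BHKLOO}.
Their deduction uses a universal vertex, which the graphs of~\cite{BHKLOO} have
and ours do not. Hanaka et al.~\cite{HLVY} proved W[1]-hardness by treedepth,
and Bodlaender et al.~\cite{BHO} proved that the unary weighted version is
XNLP-complete by pathwidth. We use none of these results.

\section{Definitions and Preliminaries}

We write $[k]=\{1,\dots,k\}$, and $N[v]$ for the set consisting of $v$ and its
neighbors. We consider three problems, each of which takes a graph and an
integer as input.
\begin{description}
\item[\textnormal{\textsc{Safe Set} (SS):}] given $[G,s]$, decide whether $G$
has a safe set with at most $s$ vertices.
\item[\textnormal{\textsc{Connected Safe Set} (CSS):}] given $[G,s]$, decide
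whether $G$ has a connected safe set with at most $s$ vertices.
\item[\textnormal{\textsc{Dominating Set}:}] given $[G,k]$, decide whether some
set of at most $k$ vertices meets $N[v]$ for every vertex $v$.
\end{description}

\begin{proposition}\label{prop:ds}
\textsc{Dominating Set} is W[2]-hard parameterized by $k$~\cite{DF}. If it can
be solved on $n$-vertex graphs in time $f(k)\,n^{o(k)}$ for a computable
function $f$, then $\mathrm{FPT}=\mathrm{W[1]}$ and the ETH is
false~\cite{CHKX}.
\end{proposition}

\subsection*{Graph parameters}

A \emph{path decomposition} of a graph is a sequence of vertex sets, called
\emph{bags}, such that every edge lies inside some bag and the bags containing
any given vertex form a non-empty interval of the sequence. Its \emph{width} is
the largest bag size minus one. The \emph{pathwidth} $\pw(G)$ is the smallest
width of a path decomposition of $G$.

\subsection*{An observation}

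The following elementary facts are also used in~\cite{BHKLOO}.

\begin{observation}\label{obs:hit}
Let $S$ be a safe set of a connected graph $H$, with $|S|\le s$. Then
(a)~$S$ meets every connected set of more than $s$ vertices, and
(b)~$S$ contains every vertex of degree at least $2s$.
\end{observation}

\begin{proof}
As $H$ is connected and $S\ne\emptyset$, each component of $H-S$ is adjacent to
a component of $H[S]$ and so has at most $s$ vertices. This gives~(a). A vertex
of degree at least $2s$ has at least $s$ neighbors outside $S$. Together with
them it forms a connected set of more than $s$ vertices, so by~(a) it lies
in $S$.
\end{proof}

\section{W[2]-hardness parameterized by pathwidth}

Let $[G,k]$ be an instance of \textsc{Dominating Set} with $V(G)=[n]$. We may
assume that $n\ge2$ and $1\le k\le n$. The notation $N[i]$ always refers
to $G$. We build an instance $[G',s]$ of SS and CSS with
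\[
  s=1+n+kn .
\]

The idea is as follows. The budget $s$ is just enough for $n+1$ vertices of
high degree and $n$ vertices on each of $k$ cycles. The cycles are so long that
these $n$ vertices must be evenly spaced, and hence each cycle encodes a single
choice. The gaps between them have exactly $s$ vertices, which forces the safe
set to be connected. Finally, it is connected exactly when the $k$ choices
dominate~$G$.

\paragraph{Construction:} The graph $G'$ has three parts.
\begin{itemize}
\item There are $k$ disjoint cycles $C_1,\dots,C_k$, each of length $n(s+1)$.
Each cycle is divided into $n$ consecutive \emph{blocks} of $s+1$ vertices.
For $v\in[s+1]$, we denote the $v$-th vertex of the $i$-th block of $C_j$ by
$c^j_{i,v}$ and call $v$ its \emph{label}. Since $n\le s+1$, every vertex of
$G$ occurs as a label.
\item There is a vertex $u$ adjacent to all vertices of the cycles.
\item For each $i\in[n]$ there is a star with center $z_i$ and $2s$ leaves. We
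join $z_i$ to $c^j_{i,v}$ for all $j\in[k]$ and $v\in N[i]$.
\end{itemize}
The graph $G'$ is connected, because $z_i$ is adjacent to $c^1_{i,i}$. It has
$O(k^2n^2)$ vertices.

\begin{lemma}\label{lem:fwd}
If $[G,k]$ is a Yes instance of \textsc{Dominating Set}, then $G'$ has a
connected safe set of size $s$.
\end{lemma}

\begin{proof}
Let $\{v_1,\dots,v_k\}$ dominate $G$, with repetitions allowed, and put
\begin{equation}\label{eq:S}
  S=\{u,z_1,\dots,z_n\}\cup\{c^j_{i,v_j} : i\in[n],\ j\in[k]\}.
\end{equation}
Then $|S|=s$. Every $c^j_{i,v_j}$ is adjacent to $u$, and every $z_i$ is
adjacent to $c^j_{i,v_j}$ for some $j$, namely one with $v_j\in N[i]$. Thus $S$
is connected. Each component of $G'-S$ is a single leaf or a path on $s$
vertices of a cycle, so $S$ is safe.
\end{proof}

\begin{lemma}\label{lem:bwd}
If $G'$ has a safe set $S$ with $|S|\le s$, connected or not, then $[G,k]$ is a
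Yes instance of \textsc{Dominating Set}.
\end{lemma}

\begin{proof}
The vertex $u$ has degree $kn(s+1)\ge2s$, and each $z_i$ has $2s$ leaves. By
Observation~\ref{obs:hit}, $S$ contains $u,z_1,\dots,z_n$ and meets each of the
$kn$ blocks. This uses the whole budget, so $S$ has exactly one vertex in each
block and contains no leaf.

Fix a cycle $C_j$. Let $\ell_i$ be the label of the vertex of $S$ in its $i$-th
block, with indices taken modulo $n$. Between the vertices of $S$ in blocks $i$
and $i+1$ lies a path of $s+\ell_{i+1}-\ell_i$ vertices outside $S$, which we
call a \emph{gap}. Observation~\ref{obs:hit}(a) gives $\ell_{i+1}\le\ell_i$ for
all $i$. Going around the cycle, we see that all the $\ell_i$ have a common
value $v_j$. Hence $S$ has the form~\eqref{eq:S} for some
$v_1,\dots,v_k\in[s+1]$, and every gap has exactly $s$ vertices.

A gap is adjacent to $u$ and lies in a single component of $G'-S$. Since $S$ is
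safe, the component of $u$ in $G'[S]$ has at least $s$ vertices, so it is all
of $S$. In particular, each $z_i$ has a neighbor in $S$. This neighbor must be
$c^j_{i,v_j}$ for some $j$ with $v_j\in N[i]$. Therefore
$\{v_1,\dots,v_k\}\cap[n]$ dominates $G$.
\end{proof}

\begin{lemma}\label{lem:pw}
A path decomposition of $G'$ of width at most $2k+3$ can be computed in
polynomial time.
\end{lemma}

\begin{proof}
List the vertices $c^j_{i,v}$ as $w_1,w_2,\dots$ in lexicographic order of
$(i,v,j)$, and let $F=\{w_1,\dots,w_k\}$. Every cycle edge either has the form
$\{w_{t-k},w_t\}$ or has an end in $F$. For each $w_t$, lying in the $i$-th
block of its cycle, define the bag
\[
  X_t=F\cup\{u,z_i\}\cup\{w_r : t-k\le r\le t,\ r\ge 1\}.
\]
These bags have at most $2k+3$ vertices each, and they cover all edges except
those at the leaves. Every vertex other than a leaf occurs in an interval of
bags. To finish, choose for each $i$ one bag $X_t$ containing $z_i$, and insert
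directly after it the bags $X_t\cup\{x\}$, one for each leaf $x$ of $z_i$.
\end{proof}

\begin{theorem}\label{thm:main}
Parameterized by pathwidth, SS and CSS are both W[2]-hard. Moreover, if either
can be solved on $N$-vertex graphs in time $f(\pw)\,N^{o(\pw)}$ for a computable
function $f$, then $\mathrm{FPT}=\mathrm{W[1]}$ and the ETH is false.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:fwd} and~\ref{lem:bwd}, the polynomial-time map
$[G,k]\mapsto[G',s]$ reduces \textsc{Dominating Set} to SS and also to CSS. The
graph $G'$ has $N=O(n^4)$ vertices, and $\pw(G')\le2k+3$ by Lemma~\ref{lem:pw}.
So this is a parameterized reduction, and an algorithm as in the statement would
solve \textsc{Dominating Set} in time $g(k)\,n^{o(k)}$ for a computable
function $g$. Both claims now follow from Proposition~\ref{prop:ds}.
\end{proof}

\end{document}
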